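\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{Space Lower Bounds for Approximate Near Neighbour Search\\
with Three or More Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the space needed for $c$-approximate near neighbour search among $n$
points of the Hamming cube of dimension $d=\omega(\log n)$, when a query reads
a constant number $t$ of memory cells of $o(\log n)$ bits each. Preprocessing
is arbitrary, and the queries may be adaptive and randomized. Put
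$\kappa=(c/(c-1))^2$. Andoni, Laarhoven, Razenshteyn and Waingarten proved that
$n^{\kappa-o(1)}$ cells are necessary for $t\leq 2$, while for $t\geq3$ only
much weaker bounds were known. We prove that for every $t\geq 2$ the number of
cells is at least
\[
n^{1+2(\kappa-1)/t-o(1)}.
\]
For example, $2$-approximate search with three probes requires $n^{3-o(1)}$
cells, where the earlier methods give $n^{4/3-o(1)}$. The proof combines
concentration of measure, in its hypercontractive form, with a bound on the
Rademacher averages of the class of all functions that a data structure can
compute.
\end{abstract}

\section*{Introduction}

An approximate similarity query in high dimension can be answered very quickly
if enough answers have been computed in advance. In the Hamming cube, with
approximation factor $c$, a table of $n^{\kappa+o(1)}$ cells supports queries
in time $n^{o(1)}$ \cite{ALRW}, where
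\[
\kappa=\Bigl(\frac{c}{c-1}\Bigr)^2 .
\]
This is a heavy price, as the exponent equals $4$ already for $c=2$.

Whether the price has to be paid is known only for the smallest numbers of
memory accesses. Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW}
proved that $n^{\kappa-o(1)}$ cells are needed if a query reads one cell, or
two cells of $o(\log n)$ bits. Their argument stops at two probes. From three
probes on, one has to use the general bounds of \cite{AIP,PTW08,PTW10}, and for
$c=2$ the exponent falls from $4$ to $4/3$.

In this paper we extend the two-probe theorem to every constant number $t$ of
probes, in the same model, with the exponent $1+2(\kappa-1)/t$.

The argument treats a query algorithm as a class of functions on the cube, one
function for each possible content of the memory. A correct algorithm has to
fit random labels on the neighbourhoods of $n$ random points, and so this class
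has a large Rademacher average. On the other hand, concentration of measure
forces the queries near a typical point to be spread over many cells, many
pairs of cells, and so on. We show that this spreading makes the Rademacher
average small, unless the memory is large.

The tools have a history. Expansion was brought into cell probe bounds for this
problem in \cite{PTW08,PTW10}, and its sharp hypercontractive form in
\cite{ALRW}. Concentration was paired with capacity bounds of statistical
learning, for metric trees, in \cite{Pestov}. The factor $2$ in our exponent is
the one familiar from lower bounds for locally decodable codes \cite{KdW}. We
obtain it with a version of the Kikuchi matrices of \cite{WEM,GKM}, close to
the construction in \cite{BG}. For odd $t$ we use the Cauchy--Schwarz step of
\cite{CGL}, in the way it was applied to codes in \cite{AGKM}; see also
\cite{BHKL,JM}.

Two ingredients appear to be new. The first is a matrix whose indices contain
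groups of cells, sampled according to how often each group is read, with the
grouping chosen separately for every query. This lets us use hypercontractivity
without loss for an arbitrary pattern of probes. The second is an additional
application of hypercontractivity after the Cauchy--Schwarz step, which gives
the same formula for odd $t$ as for even $t$.

The result falls short of a complete answer in two respects. For $t\geq 3$ we
do not reach the exponent $\kappa$. Also, as in the two-probe theorem, the
cells have to be short.

\section{Near neighbour search in the cell probe model}

The domain is $\Omega=\{0,1\}^d$ with the Hamming distance. Fix an
approximation factor $c>1$ and a radius $r>0$. Given a dataset
$X\subseteq\Omega$ of at most $n$ points and a query $q\in\Omega$, one has to
answer $+1$ if some point of $X$ is within distance $r$ of $q$, and $-1$ if no
point of $X$ is within distance $cr$. In all other cases both answers are
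admissible.

An {\em $(s,w,t)$-scheme} for this problem consists of
\begin{itemize}
\item a preprocessing map, which assigns to every dataset a {\em table} $T$ of
$s$ cells, each holding $w$ bits;
\item a query algorithm, which receives $q$, reads at most $t$ cells of $T$,
and returns a value $f_T(q)\in\{-1,1\}$.
\end{itemize}
The address of a probe may depend on $q$ and on the contents of the cells read
before. Computation is free. Both parts have access to a shared random string,
and for every dataset and every query the answer must be admissible with
probability at least $2/3$.

\section{The problem of few probes}

\begin{problem}[cf.\ \cite{ALRW}]
\label{p:main}
How many cells does a scheme with a constant number $t\geq3$ of probes need? In
particular, is $s\geq n^{\kappa-o(1)}$?
\end{problem}

Andoni, Indyk and P\u{a}tra\c{s}cu \cite{AIP} obtained
$s\geq n^{\Omega(1/(\varepsilon^2t))}$ for $c=1+\varepsilon$. Panigrahy, Talwar
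and Wieder \cite{PTW08,PTW10} obtained $s\geq n^{1+\Omega(1/(ct))}$. These
results also hold for long cells.

To compare constants, insert the sharp expansion estimate of \cite{ALRW} into
the two inequalities of \cite{PTW10} and neglect factors $n^{o(1)}$. Path
sampling gives $s\geq n^{\kappa/t}$. Cell sampling gives an inequality no
stronger than $(s/n)^t\geq s^{1-1/\kappa}$. Both exponents are less than
$1+(\kappa-1)/t$, and for $c=2$, $t=3$ both equal $4/3$.

Bounds of the shape $s\geq n(Q/n)^{2/t}$ for short cells, up to lower order
factors, were recently proved for problems with $Q$ queries whose answers have
a high degree of independence \cite{KPI,GLY}. These proofs also rest on
refuting systems of parity constraints. Our bound has the same shape with
$Q=n^\kappa$. In near neighbour search, however, the answers to nearby queries
are strongly dependent, and a constant fraction of them may be wrong.

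\section{Concentration of measure}

Let $0<\rho<1$. Say that $q$ is a {\em noisy copy} of $x\in\Omega$ if it is
obtained by flipping the bits of $x$ independently with probability
$(1-\rho)/2$. For a function $g$ on $\Omega$, write $Ng(x)=\E[g(q)\mid x]$.
Norms and means on $\Omega$ refer to the uniform measure. The hypercontractive
inequality of Bonami (see \cite{OD}, Chapters 9 and 10) states that for every
$\delta>0$
\begin{equation}
\label{eq:bonami}
\Vert Ng\Vert_{1+\delta}\leq\Vert g\Vert_{1+\rho^2\delta}.
\end{equation}
We need the following consequence. An event which is rare for a uniform query
usually remains fairly rare when the nearby point $x$ is revealed.

\begin{lemma}
\label{l:conc}
Let $\delta>0$, $\lambda=\rho^2(1+\delta)$ and $\Lambda\geq1$. If
$g\colon\Omega\to[0,h]$ has mean $\bar g>0$, then
\[
\E\Bigl[Ng(x)\,\one\{Ng(x)>\Lambda h^{\lambda}\bar g^{\,1-\lambda}\}\Bigr]
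\leq\Lambda^{-\delta}\bar g .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\bar g=1$, and then $h\geq1$. We have
$\E g^{1+\rho^2\delta}\leq h^{\rho^2\delta}$, so (\ref{eq:bonami}) gives
$\E(Ng)^{1+\delta}\leq h^{\lambda\delta}$. The expectation in the statement is
at most $(\Lambda h^\lambda)^{-\delta}\,\E(Ng)^{1+\delta}\leq\Lambda^{-\delta}$.
\end{proof}

\section{Random workloads}

We use the standard random instance of \cite{PTW10,ALRW}. The points
$x_1,\dots,x_n\in\Omega$ and the signs $b_1,\dots,b_n\in\{-1,1\}$ are
independent and uniform. The dataset is $X=\{x_j\colon b_j=1\}$, and the query
is a noisy copy of a randomly chosen $x_i$. The dimension satisfies
$d=\omega(\log n)$.

\begin{lemma}
\label{l:workload}
Let $(1-\rho)/2<\theta<1/(2c)$. For every scheme with radius $r=\theta d$, and
$n$ large enough, the shared random string can be fixed so that
\begin{equation}
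\label{eq:fit}
\E\max_T\frac1n\sum_{i=1}^n b_i\,Nf_T(x_i)\geq\frac14,
\end{equation}
where the maximum is over all tables.
\end{lemma}

\begin{proof}
Let $q$ be a noisy copy of $x_i$. By the Chernoff bound, with probability
$1-ne^{-\Omega(d)}=1-o(1)$ the point $q$ is within distance $r$ of $x_i$ and
farther than $cr$ from every $x_j$ with $j\neq i$. In this case the only
admissible answer is $b_i$. Therefore $\E[b_if_T(q)]\geq1/3-o(1)$ for the table
$T$ built by the scheme. Average over $i$,and fix the best value of the random string.
\end{proof}

\section{A heuristic count}

This section only explains where the exponent comes from, and it is not used in
the proof.

Suppose that the queries use $Q$ equally likely patterns of probes. Keep each
cell with a probability $p$ slightly below $n/s$, so that fewer than $n$ bits
are kept. Then it cannot be that most of the signs $b_i$ are still recoverable.

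A pattern survives with probability $p^t$. By Lemma \ref{l:conc}, the queries
near one point use at least about $Q^{1-1/\kappa}$ patterns. If $Q<n/p^t$, it
is better to keep the answers to about $n$ random patterns instead of keeping
cells. The least favourable case is thus $Q=n/p^t$, and even then a typical
sign is recovered provided that $p^{-t}\leq n^{\kappa-1}$. This suggests the
exponent $1+(\kappa-1)/t$. When the answer is a parity, a spectral argument
needs only half of a pattern to lie in the sample, and so $t$ is replaced with
$t/2$.

Two obstacles stand in the way. First, probes can be correlated in an arbitrary
fashion, so the right unit of sampling may be neither a cell nor a whole
pattern, and it may vary from one query to another. Second, a pattern of odd
length has no halves.

\section{Rademacher averages}

For a tuple $y\in[M]^C$ and an array of signs
$z=(z_{j,v})_{j\in C,\,v\in[M]}$, put $z_y=\prod_{j\in C}z_{j,y_j}$. The
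restriction of $y$ to $J\subseteq C$ is denoted by $y_J$. If $\nu$ is a measure
on tuples, then $\nu(y_J)$ is the mass of all tuples that agree with $y$ on
$J$. For $J=\emptyset$ this is the total mass.

A {\em parity reader} of order $t$ assigns to every $q\in\Omega$ a random pair
$(e,\sigma)\in[M]^t\times\{-1,1\}$. The following reduction to parities is
standard, cf.\ \cite{KdW,ALRW}.

\begin{lemma}
\label{l:parity}
For every deterministic query algorithm with parameters $(s,w,t)$ there is a
parity reader of order $t$, with $M=2^ws$, such that for every table $T$ some
array $z$ satisfies
\[
f_T(q)=2^{tw}\,\E[\sigma z_e\mid q]\qquad\mbox{for all }q\in\Omega.
\]
\end{lemma}

\begin{proof}
We may assume that exactly $t$ probes are made. For a sequence of replies
$a\in(\{0,1\}^w)^t$, let $k_j=k_j(q,a)$ be the address of the $j$-th probe and
let $\phi(q,a)$ be the output. Define them arbitrarily after an inconsistent
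reply. Then
\[
f_T(q)=\sum_a\phi(q,a)\prod_{j=1}^t\one\{T(k_j)=a_j\},\qquad
\one\{T(k_j)=a_j\}=\E_{v_j}(-1)^{\langle v_j,a_j\rangle+\langle v_j,T(k_j)\rangle},
\]
where $v_j$ is uniform in $\{0,1\}^w$. Choose $a$ and $v_1,\dots,v_t$ uniformly
and independently. Put $e_j=(k_j,v_j)$,
$\sigma=\phi(q,a)\prod_j(-1)^{\langle v_j,a_j\rangle}$ and
$z_{j,(k,v)}=(-1)^{\langle v,T(k)\rangle}$.
\end{proof}

We quote the matrix Khintchine inequality in the following form.

\begin{theorem}[see \cite{Tropp}, Theorem 4.1.1]
\label{th:khintchine}
If $G_1,\dots,G_n$ are real $d_1\times d_2$ matrices of operator norm at most
$H$, and the $b_i$ are independent uniform signs, then
\[
\E\Bigl\Vert\sum_ib_iG_i\Bigr\Vert\leq H\sqrt{2n\log(d_1+d_2)}.
\]
\end{theorem}

Fix an integer $\ell\geq2$ and a probability measure $P$ on $[M]^C$. The
{\em rate} of $y_J$ is
\[
\tau(y_J)=\max_{\mathcal P}\prod_{S\in\mathcal P}\ell P(y_S),
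\]
where $\mathcal P$ runs over the partitions of $J$ into nonempty blocks, and
$\tau(y_\emptyset)=1$. Informally, the rate measures how easily $y_J$ can be
assembled from pieces, given $\ell$ samples from every marginal of $P$. We
shall use three immediate properties.
\begin{itemize}
\item[(R1)] $P(y_J)\leq\tau(y_J)/\ell$ for $J\neq\emptyset$.
\item[(R2)] $\tau(y_J)\geq\prod_{j\in J}\ell P(y_j)$.
\item[(R3)] If $\mathcal P$ attains a positive maximum for $y_A$, and $J$ is a
union of some of its blocks, then these blocks attain the maximum for $y_J$.
\end{itemize}

\begin{lemma}[Sampling Lemma]
\label{l:sampling}
Let $M\geq2$, and let $C$ be the disjoint union of nonempty sets $A$ and $B$,
each of size at most $t$. Let $\nu_1,\dots,\nu_n$ be nonnegative measures on
$[M]^C\times\{-1,1\}$. Suppose that
\begin{equation}
\label{eq:spread}
\nu_i(y_J)\leq K\tau(y_J)
\end{equation}
for every $i$, every $y$ in the support of $\nu_i$, and every $J$, possibly
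empty, contained in $A$ or in $B$. Then
\[
\E_b\max_z\frac1n\abs{\sum_ib_i\int\sigma z_y\,d\nu_i}
\leq O_t\!\left(K\Bigl(\frac{\ell\log M}{n}\Bigr)^{1/4}\right).
\]
\end{lemma}

\begin{proof}
For every $y_A$ fix a partition $\mathcal P(y_A)$ which attains its rate, and
do the same for every $y_B$. By (\ref{eq:spread}), these rates are positive on
the supports of the measures $\nu_i$.

{\em Rows and columns.} Given $y$, perform the following experiment. For every
nonempty $S$ contained in $A$ or in $B$, draw a list of $\ell-1$ samples from
the marginal of $P$ on $S$, all independently. Call this family of lists the
base. The {\em row} $\xi$ is obtained from the base by inserting $y_S$ at a
uniformly random position of the list $S$, independently for every
$S\in\mathcal P(y_A)$. The {\em column} $\zeta$ is obtained in the same way
from the same base, using $\mathcal P(y_B)$. Let $z(\xi)$ be the product of the
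signs $z_v$ over all entries $v$ of all lists of $\xi$, and define $z(\zeta)$
likewise. The base cancels, so
\begin{equation}
\label{eq:cancel}
z(\xi)z(\zeta)=z_y.
\end{equation}

The lengths of the lists of a row determine its partition. Let $m(\xi)$ be the
product of the $P$-probabilities of all entries of $\xi$. We consider only rows
with $m(\xi)>0$. On the rows with a given partition $m$ is a probability
measure, and hence $\sum_\xi m(\xi)\leq t^t$. The same conventions apply to
columns.

{\em Densities.} Run the experiment with $(y,\sigma)$ distributed according to
$\nu_i$, and write the resulting mass of a row $\xi$ as $D_i(\xi)m(\xi)$. If
$\xi$ has partition $\mathcal P$, then
\[
D_i(\xi)\leq\sum_{\pi\in[\ell]^{\mathcal P}}\int
\prod_{S\in\mathcal P}
\frac{\one\{y'_S=\xi_S(\pi_S)\}}{\ell P(\xi_S(\pi_S))}\,d\nu_i(y'),
\]
where $\xi_S(\pi_S)$ is the entry at position $\pi_S$ of the list $S$.

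Fix $y$ in the support of $\nu_i$, together with the positions of insertion,
and average this bound over the base. Group the vectors $\pi$ according to the
union $J$ of those blocks $S$ for which $\pi_S$ is the position of insertion.
For any other block the entry is an independent sample from $P$. Its factor has
mean at most $1/\ell$, and there are $\ell-1$ positions to choose from. By (R3)
and (\ref{eq:spread}),
\[
\E[D_i(\xi)\mid y]\leq\sum_J\frac{\nu_i(y_J)}{\tau(y_J)}\leq2^tK,
\]
the sum being over unions of blocks of $\mathcal P(y_A)$. Column densities obey
the same bound.

Let $H>0$, and delete every outcome whose row or column has density greater
than $H$. The total mass of $\nu_i$ is at most $K$. So by Markov's inequality
the deleted mass is at most $2^{t+1}K^2/H$.

{\em Matrices.} Let $G_i(\xi,\zeta)$ be the integral of $\sigma$ over the
remaining outcomes with row $\xi$ and column $\zeta$, divided by
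$\sqrt{m(\xi)m(\zeta)}$. Both marginals of the remaining measure are at most
$Hm$, so the Cauchy--Schwarz inequality gives $\Vert G_i\Vert\leq H$. By
(\ref{eq:cancel}), the integral of $\sigma z_y$ over the remaining outcomes is
the value of the bilinear form $G_i$ on the vectors $(\sqrt{m(\xi)}\,z(\xi))_\xi$
and $(\sqrt{m(\zeta)}\,z(\zeta))_\zeta$. These vectors do not depend on $i$,
and their squared norms are at most $t^t$.

The logarithm of the number of rows and columns is $O_t(\ell\log M)$. By
Theorem \ref{th:khintchine}, the quantity to be estimated is
\[
O_t\Bigl(K^2/H+H\sqrt{\ell\log M/n}\Bigr).
\]
Take $H=K(n/(\ell\log M))^{1/4}$.
\end{proof}

\section{The lower bound}

\begin{theorem}
\label{th:main}
Let $c>1$, let $t\geq2$ be an integer, and let $0<u<2(\kappa-1)/t$, where
$\kappa=(c/(c-1))^2$. There are $\theta,\gamma>0$ with the following property.
If $d=\omega(\log n)$, $w\leq\gamma\log_2n$, and $n$ is large enough, then
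every $(s,w,t)$-scheme for $c$-approximate near neighbour search in $\{0,1\}^d$
with radius $\theta d$ has
\[
s\geq n^{1+u}.
\]
\end{theorem}

We deduce the theorem from a bound for parity readers. In it, $(e,\sigma)$ is
the output of the reader on a noisy copy of the indicated point.

\begin{proposition}
\label{p:rad}
Let $0<\rho<1$, $t\geq2$ and $0<u<2(\rho^{-2}-1)/t$. There is $\gamma_0>0$ such
that for all large $n$, in any dimension, every parity reader of order $t$ with
$M\leq n^{1+u}$ satisfies
\[
\E\max_z\frac1n\abs{\sum_{i=1}^nb_i\,\E[\sigma z_e\mid x_i]}\leq n^{-\gamma_0}.
\]
\end{proposition}

\begin{proof}
We may take $M=\lfloor n^{1+u}\rfloor$. Since $\rho^2(1+tu/2)<1$, we can fix
$0<\delta\leq1$ so that $\lambda=\rho^2(1+\delta)$ satisfies
$\lambda(1+tu/2)<1$. For a small constant $\eta>0$, put
\[
\Lambda=n^\eta,\qquad\ell=\lceil n/\Lambda^{16}\rceil,\qquad
p=\frac{\ell}{\Lambda M}<1.
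\]
Then $1/p\leq n^{u+17\eta}$. Choose $\eta$ so small that
$\lambda t(u+17\eta)/2\leq(1-\lambda)(1-16\eta)$. This gives
\begin{equation}
\label{eq:key}
\bigl(\ell p^{-t/2}\bigr)^\lambda\leq\ell .
\end{equation}
Below, implied constants may depend on $t,u,\rho,\delta,\eta$.

Let $P$ be the law of $e$ when $x$, and hence $q$, is uniform. Rates $\tau$
refer to this law. We shall split the inner expectation according to events
determined by $(x_i,e)$. The quantity to be estimated is subadditive under such
splitting, and an event contributes at most its probability.

\medskip\noindent{\em Step 1: exceptional patterns.}
Call $e$ {\em common} if $P(e)\geq1/(\Lambda M^t)$ and
$P(e_j)\geq1/(\Lambda M)=p/\ell$ for every $j$. The remaining patterns have
total probability at most $(t+1)/\Lambda$. For a common $e$, (R2) gives
\begin{equation}
\label{eq:common}
\tau(e_J)\geq p^{\abs J}.
\end{equation}
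Call a pair $(x,e)$ {\em regular} if, for every nonempty $J$,
\begin{equation}
\label{eq:regular}
P(e_J\mid x)\leq\Lambda P(e_J)^{1-\lambda}.
\end{equation}
Apply Lemma \ref{l:conc} with $h=1$ to the functions $q\mapsto P(e_J\mid q)$,
and sum over the values of $e_J$ and over $J$. This shows that irregular pairs
have probability at most $2^t\Lambda^{-\delta}$. From now on we keep only
common patterns and regular pairs.

\medskip\noindent{\em Step 2: balanced patterns.}
Split the $t$ coordinates into nonempty sets $A$ and $B$. Call $e$
{\em balanced} for this split if $\tau(e_J)\geq p^{t/2}$ whenever $J\subseteq A$
or $J\subseteq B$. For a balanced $e$ and any such nonempty $J$, we get from
(\ref{eq:regular}), (R1) and (\ref{eq:key})
\[
P(e_J\mid x)\leq\Lambda\bigl(\tau(e_J)/\ell\bigr)^{1-\lambda}
\leq\Lambda\tau(e_J).
\]
Fix the points $x_i$. Let $\nu_i$ be the law of $(e,\sigma)$ given $x_i$,
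restricted to any prescribed set of balanced patterns and to regular pairs.
Lemma \ref{l:sampling} applies with $K=\Lambda$, and the contribution is
$O(\Lambda^{-3}\log n)$.

If $t$ is even, then by (\ref{eq:common}) every common pattern is balanced for
a split into equal halves, and the proof is finished.

\medskip\noindent{\em Step 3: the remaining patterns for odd $t$.}
Let $t=2k+1$, and write the set of coordinates as $\{0\}\cup L\cup R$ with
$\abs L=\abs R=k$. If $\tau(e_{L\cup\{0\}})\geq p^{t/2}$, then by
(\ref{eq:common}) the pattern $e$ is balanced for the split
$(L\cup\{0\},R)$. The same holds with $L$ and $R$ exchanged. These patterns are
covered by Step 2.

For any other common $e$, and any $J\subseteq L$,
\[
\ell P(e_{J\cup\{0\}})\,p^{k-\abs J}\leq\tau(e_{L\cup\{0\}})<p^{k+1/2},
\]
and similarly for $R$. As $P(e_0)\geq p/\ell$, we conclude that
\begin{equation}
\label{eq:unbalanced}
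\frac{P(e_{J\cup\{0\}})}{P(e_0)}\leq p^{\abs J-1/2}
\qquad(J\subseteq L\mbox{ or }J\subseteq R).
\end{equation}

The {\em type} of $e$ is the family of powers of two $\pi_J$, indexed by these
sets $J$, for which $\pi_J/2<P(e_{J\cup\{0\}})\leq\pi_J$. Common patterns have
$(\log n)^{O(1)}$ types. It therefore suffices to show that the remaining
patterns of one type contribute $O(\Lambda^{-\delta/2}\log n)$.

Fix a type that occurs among them. Then
\begin{equation}
\label{eq:type}
\pi_\emptyset\geq p/\ell,\qquad
\pi_J/\pi_\emptyset\leq2p^{\abs J-1/2}.
\end{equation}
Let $\mu_i$ be the law of $(e,\sigma)$ given $x_i$, restricted to the remaining
patterns of this type for which $(x_i,e)$ is regular.

\medskip\noindent{\em Step 4: removing the middle coordinate.}
For $a\in[M]$, write $P(a)$ for the probability that $e_0=a$, and omit the
values with $P(a)=0$. Put
\[
\varphi_i(a)=\int\sigma z_{e_{L\cup R}}\one\{e_0=a\}\,d\mu_i,\qquad
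S(z)=\frac1n\sum_az_{0,a}\sum_ib_i\varphi_i(a).
\]
We have to bound $\E\max_z\abs{S(z)}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
S(z)^2\leq\frac1{n^2}\sum_{i,j}b_ib_j\Phi_{ij}(z),\qquad
\Phi_{ij}(z)=\sum_a\frac{\varphi_i(a)\varphi_j(a)}{P(a)}.
\end{equation}
By regularity and (\ref{eq:key}), we have
$\abs{\varphi_i(a)}/P(a)\leq\Lambda(\ell/p)^\lambda\leq\Lambda\ell$. Also
$\sum_a\abs{\varphi_i(a)}\leq1$. So the terms with $i=j$ add up to at most
$\Lambda\ell/n=O(\Lambda^{-15})$.

The sum over $i\neq j$ is four times the average, over all $I\subseteq[n]$, of
the sum over $i\in I$ and $j\notin I$. Fix $I$. Let $L',R'$ be copies of $L,R$,
and put
\[
A=L\cup L',\qquad B=R\cup R'.
\]
A pair of patterns $e,e'$ defines a tuple $y=(e_{L\cup R},e'_{L\cup R})$,
indexed by $A\cup B$. Let $\nu_{ij}$ be the image of the measure
\[
\frac{\one\{e_0=e'_0\}}{P(e_0)}\,d\mu_i(e,\sigma)\,d\mu_j(e',\sigma')
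\]
under the map to $(y,\sigma\sigma'b_j)$. For $i\in I$, put
$\nu_i=\frac1n\sum_{j\notin I}\nu_{ij}$. Giving the primed coordinates the same
signs $z$ as the unprimed ones, we obtain
\begin{equation}
\label{eq:offdiag}
\frac1{n^2}\sum_{i\in I,\,j\notin I}b_ib_j\Phi_{ij}(z)
=\frac1n\sum_{i\in I}b_i\int\sigma z_y\,d\nu_i .
\end{equation}
The measures $\nu_i$ do not depend on the signs $(b_i)_{i\in I}$.

As a reference measure $P^*$ we take the law of $y$ when $e$ has law $P$ and
$e'$ is a conditionally independent copy of $e$ given $e_0$. Denote the
corresponding rates by $\tau^*$. Each single coordinate has the same law under
$P^*$ as under $P$. Hence, on the support of $\nu_i$,
\begin{equation}
\label{eq:common2}
\tau^*(y_J)\geq p^{\abs J}.
\end{equation}

\medskip\noindent{\em Step 5: the measures $\nu_i$ are spread.}
Fix $J\subseteq A$; the case $J\subseteq B$ is identical. The set $J$ consists
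of some $J_1\subseteq L$ and the copy of some $J_2\subseteq L$. Write
$v=(v_1,v_2)$ for a value of $y_J$, and $P(v_2,a)$ for the probability that
$e_{J_2}=v_2$ and $e_0=a$.

Call $(v_2,a)$ {\em compatible} if $\pi_{J_2}/2<P(v_2,a)\leq\pi_{J_2}$ and
$\pi_\emptyset/2<P(a)\leq\pi_\emptyset$. Define
\[
g_v(q)=\sum_{a\colon(v_2,a)\ \mathrm{compatible}}
P(e_{J_1}=v_1,\,e_0=a\mid q)\,\frac{P(v_2,a)}{P(a)} .
\]
Its mean satisfies $\bar g_v\leq P^*(v)$, so that $\sum_v\bar g_v\leq1$.
Moreover,
\[
0\leq g_v\leq h,\qquad\mbox{where }h=2\pi_{J_2}/\pi_\emptyset .
\]

We have $\nu_{ij}(v)=\sum_a\mu_i(v_1,a)\mu_j(v_2,a)/P(a)$. The mass
$\mu_j(v_2,a)$ vanishes unless $(v_2,a)$ is compatible. Its mean over $x_j$ is
at most $P(v_2,a)$, and by regularity it never exceeds
$\Lambda P(v_2,a)^{1-\lambda}$. With $\beta=\Lambda(2/\pi_{J_2})^\lambda$, it
follows that
\[
\E[\nu_{ij}(v)\mid x_i]\leq Ng_v(x_i),\qquad
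\nu_{ij}(v)\leq\beta\,Ng_v(x_i).
\]
Given $x_i$, the variables $\nu_{ij}(v)$ with $j\notin I$ are independent.
Consequently
\begin{equation}
\label{eq:moments}
\E[\nu_i(v)\mid x_i]\leq Ng_v(x_i),\qquad
\E[\nu_i(v)^2\mid x_i]\leq(1+\beta/n)\,Ng_v(x_i)^2 .
\end{equation}

Call $v$ {\em bad} for $i$ if
\[
\nu_i(v)>\Lambda(1+\beta/n)\,Ng_v(x_i)\qquad\mbox{or}\qquad
Ng_v(x_i)>\Lambda h^\lambda\bar g_v^{\,1-\lambda}.
\]
By the second inequality in (\ref{eq:moments}), the values of the first kind
have expected $\nu_i$-mass at most
$\Lambda^{-1}\sum_v\bar g_v\leq\Lambda^{-1}$. By the first inequality and Lemma
\ref{l:conc}, those of the second kind have expected mass at most
$\Lambda^{-\delta}$. Every other $v$ satisfies
\begin{equation}
\label{eq:good}
\nu_i(v)\leq\Lambda^2\Bigl(h^\lambda+\frac{\beta h^\lambda}{n}\Bigr)
P^*(v)^{1-\lambda}.
\end{equation}
The quantity $\pi_{J_2}$ cancels in the product $\beta h^\lambda$, and
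(\ref{eq:type}) yields
\begin{equation}
\label{eq:hbeta}
h\leq4p^{\abs{J_2}-1/2},\qquad
\beta h^\lambda=\Lambda(4/\pi_\emptyset)^\lambda\leq4\Lambda(\ell/p)^\lambda .
\end{equation}

Suppose that $J\neq\emptyset$, that $\nu_i(v)>0$, and that $v$ is not bad. By
(R1) and (\ref{eq:common2}),
\[
P^*(v)^{1-\lambda}\leq\tau^*(v)\,p^{-\lambda\abs J}\,\ell^{\lambda-1}.
\]
Insert this and (\ref{eq:hbeta}) into (\ref{eq:good}). Since
$\abs{J_1}+1/2\leq t/2$ and $\abs J+1\leq t$, we get from (\ref{eq:key})
\[
\frac{\nu_i(v)}{\tau^*(v)}
\leq4\Lambda^2\,\frac{(\ell p^{-t/2})^\lambda}{\ell}
+4\Lambda^3\,\frac{(\ell p^{-t/2})^{2\lambda}}{n\ell}
\leq8\Lambda^3 .
\]
If $J=\emptyset$, then $h=2$ and $\beta h^\lambda/n\leq4\Lambda$. So
(\ref{eq:good}) again gives $\nu_i(v)\leq8\Lambda^3=8\Lambda^3\tau^*(v)$.

\medskip\noindent{\em Step 6: conclusion.}
Delete from $\nu_i$ every tuple $y$ for which some $y_J$ is bad. The expected
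deleted mass is $O(\Lambda^{-\delta})$. What remains satisfies
(\ref{eq:spread}) for $P^*$ with $K=8\Lambda^3$.

Condition on all the points and on the signs $(b_j)_{j\notin I}$, put $\nu_i=0$
for $i\notin I$, and apply Lemma \ref{l:sampling}. The expected maximum of
(\ref{eq:offdiag}) is
\[
O\Bigl(\Lambda^{-\delta}+\Lambda^3(\ell\log M/n)^{1/4}\Bigr)
=O(\Lambda^{-\delta}\log n),
\]
uniformly in $I$. By (\ref{eq:cs}) the same bound holds for
$\E\max_zS(z)^2$. Hence
$\E\max_z\abs{S(z)}=O(\Lambda^{-\delta/2}\log n)$, as required in Step 3. The
proposition follows with $\gamma_0=\eta\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $u_1$ with $u<u_1<2(\kappa-1)/t$. Since $\kappa=(1-1/c)^{-2}$, there is
$\rho\in(1-1/c,1)$ with $u_1<2(\rho^{-2}-1)/t$. Then $(1-\rho)/2<1/(2c)$, and we
choose $\theta$ strictly between these two numbers. Let $\gamma_0$ be given by
Proposition \ref{p:rad} for $u_1$, and put
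$\gamma=\min\{u_1-u,\gamma_0/(2t)\}$.

Suppose that a scheme has $s<n^{1+u}$. Fix its random string as in Lemma
\ref{l:workload}. The reader of Lemma \ref{l:parity} has
$M=2^ws\leq n^{1+u_1}$. By (\ref{eq:fit}) and Proposition \ref{p:rad},
\[
\frac14\leq2^{tw}n^{-\gamma_0}\leq n^{-\gamma_0/2},
\]
which is false for large $n$.
\end{proof}

On $\{0,1\}^d$ the square of the Euclidean distance is the Hamming distance.
A Euclidean scheme with factor $c$ is therefore a Hamming scheme with factor
$c^2$.

\begin{corollary}
Fix $c>1$ and $t\geq2$, and let $d=\omega(\log n)$ and $w=o(\log n)$. Suppose
that $c$-approximate near neighbour search in dimension $d$ has an
$(s,w,t)$-scheme for every radius. Then
\[
s\geq n^{1+\frac2t\cdot\frac{2c-1}{(c-1)^2}-o(1)}
\quad\mbox{in the Hamming cube},\qquad
s\geq n^{1+\frac2t\cdot\frac{2c^2-1}{(c^2-1)^2}-o(1)}
\quad\mbox{in Euclidean space}.
\]
\end{corollary}

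We add some comments on the scope of these statements.

(1) For $t=2$ the theorem gives the bound of \cite{ALRW}. For $c=2$ in the
Hamming cube, the exponents for $t=2,3,4,5,6$ are $4$, $3$, $5/2$, $11/5$
and $2$.

(2) The proof applies unchanged to the version of the problem used in
\cite{PTW10,ALRW}, in which every datapoint carries a bit and the query returns
the bit of a near point. One stores all the $x_i$, with labels $b_i$.

(3) The scheme only has to work on the random workload, and a correlation
$n^{-o(1)}$ with the correct answer is enough.

(4) In Proposition \ref{p:rad} the cube enters only through
(\ref{eq:bonami}). The proposition therefore holds for any joint law of a
datapoint and a query that satisfies this inequality, for instance for
$\rho$-correlated Gaussian vectors.

\medskip
{\bf Question.} For some $c$ and some constant $t$, is there a scheme with
$n^{\kappa-\Omega(1)}$ cells of $n^{o(1)}$ bits, even just for the random
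workload?

\section{Conclusion}

The proof separates geometry from combinatorics. Geometry supplies Lemma
\ref{l:conc}, which limits what a datapoint can reveal about any group of cells
read by a nearby query. The Sampling Lemma turns limits of this kind into a
bound on how many random labels the memory can fit. The rate $\tau$ links the
two. A group of cells that is read often is cheap to sample as a whole, while a
group that is read rarely has to be spread over many values near a typical
datapoint.

The restriction to short cells enters only through the factors $2^w$ and
$2^{tw}$ in Lemma \ref{l:parity}. The same difficulty arises for locally
decodable codes over large alphabets, and we do not know how to remove it, even
for two probes.

The factor $2/t$ is what comes from splitting a parity between the rows and the
columns of a matrix. The lower bounds of \cite{KdW,BHKL,JM} for locally
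decodable codes, and those of \cite{KPI,GLY} for explicit data structure
problems, stop at the same factor. A complete answer to Problem \ref{p:main}
will therefore probably need either a different method or a finer property of
the cube than hypercontractivity.

\end{document}
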